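\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino,enumerate}

\title[Sharp bounds and the Cuntz semigroup]{\textbf{Sharp matrix bounds for the completion of the Cuntz semigroup}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\W}{\mathrm{W}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hev}{H^{\mathrm{ev}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\claim}[2]{\par\smallskip\emph{\underline{Claim #1:} #2}\par\smallskip}

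\begin{document}

\begin{abstract}
We determine how far the size of matrices must grow when suprema are added to the Cuntz semigroup. If $A$ is a C$^*$-algebra of stable rank $r$ and a Cuntz class $x$ is dominated by an element of $M_n(A)$, then $kx$ has a representative of size $kn+\min\{n,r-1\}$. For every $r$, finite or infinite, we construct a simple unital AH algebra of stable rank $r$ in which this bound is attained for all $n$ and $k$.
\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup of a C$^*$-algebra $A$ comes in two versions. The classical one, $\W(A)$, is built from positive matrices over $A$. The stabilized one, $\Cu(A)=\W(A\otimes\K)$, was shown by Coward, Elliott and Ivanescu (\cite{CEI}) to have suprema of increasing sequences. Antoine, Bosa and Perera introduced in \cite{ABP} a completion of ordered monoids, and proved that $\Cu(A)$ is the completion of $\W(A)$ provided that $\W(A)$ is \emph{hereditary}. This means that a Cuntz class dominated by a matrix over $A$ is again the class of a matrix.

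This hypothesis was verified for algebras of stable rank one in \cite{ABP}, for algebras with finite radius of comparison by Blackadar, Robert, Tikuisis, Toms and Winter (\cite{BRTTW}), and for certain continuous fields in \cite{ABPP}. It can be avoided if $\W(A)$ is given an auxiliary relation as additional structure (see \cite{APT}). Whether it can fail was asked in \cite[Question 4.4.3]{BRTTW}, and Liu and Zhang have recently shown that it cannot. By the results in \cite[Section 3]{LZ}, if $x\in\Cu(A)$ is dominated by an element of $M_n(A)$, then $x$ has a representative in $M_{2n}(A)$, and more generally $kx$ has one in $M_{(k+1)n}(A)$. The corresponding embedding of Hilbert modules was also obtained by Ma (\cite[Lemma 7.4]{Ma}).

For algebras of stable rank one the matrices need not grow at all. One is thus led to ask whether the doubling is ever needed, particularly for simple algebras, and what happens between the two extremes. In this paper we answer these questions by finding the optimal size as a function of $n$, $k$ and the stable rank.

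In Section~\ref{sec:existence} we prove that, for $x$ as above, $kx$ has a representative in $M_m(A)$ with
\[
m=kn+\min\{n,\ \sr(A)-1\}
\]
(Theorem~\ref{thm:upper}). This improves the bound of \cite{LZ,Ma} whenever $n\geq\sr(A)$, and recovers it otherwise. In particular, when the stable rank is finite, a fixed number of additional rows and columns is enough. As we see in Section~\ref{sec:applications}, this gives a quantitative form of the completion theorem of \cite{ABP} for all C$^*$-algebras.

The rest of the paper shows that $m$ cannot be lowered. The starting point is that Cuntz comparison of vector bundles only sees compact subsets of the base, a fact used by Robert and Tikuisis (\cite{RT}) to separate Cuntz equivalence from isomorphism. Here we have to exclude \emph{every} representative of a given Cuntz class. In Section~\ref{sec:bundles} we do this for a commutative algebra, and then develop an obstruction that survives in inductive limits. In Section~\ref{sec:limits} we combine it with the twisted point evaluations of Villadsen (\cite{Vil}) to obtain our main result (Theorem~\ref{thm:sharp}): for each $r\in\{1,2,\dots,\infty\}$ there is a simple unital AH algebra of stable rank $r$, with a unique tracial state, in which the bound above is attained for all $n$ and $k$.

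\section{Notation and preliminaries}

Let $A$ be a C$^*$-algebra, and regard each $M_n(A)$ as the upper left corner of $A\otimes\K$. For $a,b\in(A\otimes\K)_+$, write $a\precsim b$ if $a=\lim_i v_i^*bv_i$ for some sequence $(v_i)$, and $a\sim b$ if $a\precsim b\precsim a$. The classes $\langle a\rangle$ form the ordered monoid $\Cu(A)$. We write $\Her(b)$ for the hereditary subalgebra generated by $b$, and $a^{(k)}$ for the direct sum of $k$ copies of $a$.

\begin{definition}
For $n\geq 1$, put $\W_n(A)=\{\langle b\rangle\mid b\in M_n(A)_+\}$, and put $\W_0(A)=\{0\}$. Thus $\W(A)=\bigcup_n\W_n(A)\subseteq\Cu(A)$.
\end{definition}

The following facts are standard. The first two follow from \cite[Propositions 2.2 and 2.4]{Ror}, and the third is a consequence of the first.

\begin{lemma}\label{lem:standard}
Let $a$, $b$ be positive elements of a C$^*$-algebra $A$, and let $\ep>0$.
\begin{enumerate}[{\rm (i)}]
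\item If $\|a-b\|<\ep$, then $(a-\ep)_+\precsim b$.
\item If $a\precsim b$, then $(a-\ep)_+\precsim(b-\delta)_+$ for all small $\delta>0$, and there is $w$ with $w^*w=(a-\ep)_+$ and $ww^*\in\Her(b)$. In particular, a projection $p\precsim b$ is Murray--von Neumann equivalent to a projection in $\Her(b)$.
\item If $A$ is the closure of an increasing union of C$^*$-subalgebras $A_l$, and $a,b\in A_1$ satisfy $a\precsim b$ in $A$, then $(a-\ep)_+\precsim b$ in $A_l$ for all large $l$.
\end{enumerate}
\end{lemma}

The \emph{stable rank} $\sr(B)$ of a unital C$^*$-algebra $B$ is the least $r$ for which the left invertible columns are dense in $B^r$, and is $\infty$ if there is no such $r$ (\cite{Rie}). The stable rank of a non-unital algebra is that of its unitization.

Vector bundles will be complex and equipped with a Hermitian metric. Pullbacks along the obvious maps will be omitted from the notation. We write $\Hev(X)$ for the integral cohomology ring in even degrees. For a bundle $E$ of rank $\rho$ over $X$, put
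\[
\chi(E)=z^\rho+c_1(E)z^{\rho-1}+\dots+c_\rho(E)\in\Hev(X)[z]\,.
\]
This polynomial is monic, hence not a zero divisor. It depends only on the class of $E$ in $\mathrm{K}^0(X)$, and $\chi(E\oplus F)=\chi(E)\chi(F)$. If $\eta$ is a line bundle, its value at $z=c_1(\eta)$ is the Euler class of $E\otimes\eta$. We shall also use that a bundle of rank $\rho$ over a closed manifold of dimension $2d$ embeds in the trivial bundle of rank $\rho+d$. See \cite{Hus} for these facts.

\section{Existence of representatives in matrix algebras}\label{sec:existence}

If $a\precsim b$ with $b\in M_n(A)_+$, then $a=\lim_i x_i^*x_i$, where each $x_i$ has only $n$ rows. We shall multiply the $x_i$ by isometries so as to obtain a convergent sequence. Corrections of this kind, by unitaries, are familiar in stable rank one (see \cite{CES}) and are also used in \cite{LZ}.

The first lemma is known (compare \cite[Section 6]{Rie}), and we include the short proof.

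\begin{lemma}\label{lem:dense}
Let $B$ be a unital C$^*$-algebra of finite stable rank $r$. If $m\geq n+r-1$, then the left invertible matrices are dense in $M_{m\times n}(B)$.
\end{lemma}
\begin{proof}
For $n=1$ this follows from the definition. Let $n>1$ and $T\in M_{m\times n}(B)$. Since $m-1\geq r$, after a small perturbation the last $m-1$ entries of the first column of $T$ generate $B$ as a left ideal. By row operations we can then make the first entry of that column equal to $1$, and clear the others. Hence there is an invertible $E\in M_m(B)$ with
$ET=\left(\begin{smallmatrix}1&*\\0&T'\end{smallmatrix}\right)$.
By induction, $T'$ is a limit of left invertible matrices. Therefore so are $ET$ and $T$.
\end{proof}

For the rest of this section, fix a C$^*$-algebra $A$ and integers $n,k\geq1$, and put
\[
m=kn+\min\{n,\sr(A)-1\}\,.
\]
Let $B=A$ if $A$ is unital, and let $B$ be the unitization of $A$ otherwise.

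\begin{lemma}\label{lem:omega}
There is a nonempty set $\Omega$ of isometries in $M_{m\times kn}(B)$ with the following property. Given $v\in\Omega$, $y\in M_n(B)$ and $\ep>0$, there is $v'\in\Omega$ such that
\[
\|vy^{(k)}-v'|y|^{(k)}\|<\ep\,.
\]
\end{lemma}
\begin{proof}
Let $v$ be an isometry, so that $|vy^{(k)}|=|y|^{(k)}$. If $T$ is left invertible and close enough to $vy^{(k)}$, then $|T|$ is invertible and close to $|y|^{(k)}$. Hence the isometry $v'=T|T|^{-1}$ satisfies the required inequality. If $m=kn+\sr(A)-1$, such a $T$ exists by Lemma~\ref{lem:dense}, and we take for $\Omega$ the set of all isometries.

Suppose now that $m=(k+1)n$. Let $\Omega$ consist of the matrices formed by the first $kn$ columns of a unitary in $M_m(B)$, and let $v\in\Omega$ come from the unitary $u$. Then $vy^{(k)}$ consists of the first $kn$ columns of $u(y^{(k)}\oplus0_n)$. The matrix $y^{(k)}\oplus 0_n$ becomes nilpotent after multiplication by a cyclic permutation of its $k+1$ blocks, so it is a limit of invertible matrices. We may therefore take $T$ to be the first $kn$ columns of an invertible matrix $(T\ \ T_1)$.

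Put $v'=T|T|^{-1}$ and $T_2=(1-v'v'^*)T_1$. The matrix $(v'\ \ T_2)$ is obtained from $(T\ \ T_1)$ by invertible column operations, and $v'^*T_2=0$. Thus $(v'\ \ T_2|T_2|^{-1})$ is an invertible isometry, that is, a unitary. Hence $v'\in\Omega$.
\end{proof}

We view the elements of $1_n(A\otimes\K)$ as operators from $\ell^2(B)$ to $B^n$. For such an element $x$ and for $v\in\Omega$, the product $vx^{(k)}$ is an operator from $\ell^2(B)^k$ to $B^m$ with entries in $A$.

\begin{lemma}\label{lem:close}
Let $x_1,x_2\in1_n(A\otimes\K)$ be contractions with $\|x_1^*x_1-x_2^*x_2\|<\delta$. For every $v_1\in\Omega$ there is $v_2\in\Omega$ such that
\[
\|v_1x_1^{(k)}-v_2x_2^{(k)}\|\leq2\delta^{1/4}\,.
\]
\end{lemma}
\begin{proof}
Put $y=x_1x_2^*\in M_n(A)$ and $X_i=x_i^{(k)}$. We have $\|y^*y-(x_2x_2^*)^2\|<\delta$, and so $\||y|-x_2x_2^*\|<\delta^{1/2}$. By Lemma~\ref{lem:omega}, there is $v_2\in\Omega$ such that $D=v_1X_1-v_2X_2$ satisfies
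\[
\|DX_2^*\|=\|v_1y^{(k)}-v_2(x_2x_2^*)^{(k)}\|<\delta^{1/2}\,.
\]
Since $\|D\|\leq2$, we get
\[
\|DX_1^*\|^2=\|DX_1^*X_1D^*\|\leq\|DX_2^*X_2D^*\|+4\delta<5\delta\,.
\]
Finally, $DD^*=DX_1^*v_1^*-DX_2^*v_2^*$, whence $\|D\|^2\leq(\sqrt5+1)\delta^{1/2}\leq4\delta^{1/2}$.
\end{proof}

These lemmas lead to the upper bound. The case $m=(k+1)n$ is the result of \cite{LZ,Ma}.

\begin{theorem}\label{thm:upper}
Let $A$ be a C$^*$-algebra, let $n,k\geq1$, and put $m=kn+\min\{n,\sr(A)-1\}$. If $a\in(A\otimes\K)_+$ and $a\precsim b$ for some $b\in M_n(A)_+$, then there is $w$ with
\[
w^*w=a^{(k)}\quad\text{and}\quad ww^*\in M_m(A)\,.
\]
In particular, $k\langle a\rangle\in\W_m(A)$.
\end{theorem}
\begin{proof}
We may assume that $\|a\|<1$. Write $a=\lim_i d_i^*bd_i$ and put $x_i=b^{1/2}d_i\in1_n(A\otimes\K)$. After passing to a subsequence, the $x_i$ are contractions and $\|x_i^*x_i-x_{i+1}^*x_{i+1}\|<16^{-i}$. Starting from any $v_1\in\Omega$, use Lemma~\ref{lem:close} to choose $v_i\in\Omega$ with
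\[
\|v_ix_i^{(k)}-v_{i+1}x_{i+1}^{(k)}\|\leq2^{1-i}\,.
\]
Let $w=\lim_iv_ix_i^{(k)}$. Then $w^*w=\lim_i(x_i^*x_i)^{(k)}=a^{(k)}$. Also, $ww^*=\lim_iv_i(x_ix_i^*)^{(k)}v_i^*$ belongs to $M_m(A)$, because $A$ is an ideal of $B$.
\end{proof}

\section{Some applications}\label{sec:applications}

We recall some terminology from \cite{ABP}. In an ordered monoid, $x\ll y$ means that every increasing sequence with a supremum above $y$ has a term above $x$. The objects of PreCu are the positively ordered abelian monoids in which each element is the supremum of a $\ll$-increasing sequence, and in which $\ll$ and suprema are compatible with addition. Its maps also preserve $\ll$ and suprema. The full subcategories $\mathcal C$ and Cu are defined by asking that all bounded increasing sequences, respectively all increasing sequences, have suprema. The \emph{completion} of $M$ is an order-embedding $M\to\overline M$ in PreCu, with $\overline M$ in Cu, such that each element of $\overline M$ is the supremum of a $\ll$-increasing sequence from $M$.

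Part (i) below, and with it Corollary~\ref{cor:limits}, can equally be deduced from \cite{LZ}. The new information is the bound in (ii).

\begin{corollary}\label{cor:completion}
Let $A$ be a C$^*$-algebra.
\begin{enumerate}[{\rm (i)}]
\item $\W(A)$ is hereditary, it is an object of $\mathcal C$, and its completion is $\Cu(A)$.
\item The supremum in $\Cu(A)$ of any increasing sequence in $\W_n(A)$ belongs to $\W_m(A)$, where $m=\min\{2n,\,n+\sr(A)-1\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i). Theorem~\ref{thm:upper}, with $k=1$, shows that $\W(A)$ is hereditary. The other assertions are proved under this hypothesis in \cite[Theorem 5.1 and Corollary 6.7]{ABP}.

(ii). Represent the sequence by contractions $b_i\in M_n(A)_+$. Its supremum is dominated by the class of $\sum_i2^{-i}b_i\in M_n(A)_+$, so Theorem~\ref{thm:upper} applies.
\end{proof}

In particular, the non-hereditary examples announced in \cite[Remark 2.9]{ABP} do not exist. For unital systems, the continuity after completion proved in \cite[Corollary 6.12]{ABP} already holds before completion.

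\begin{corollary}\label{cor:limits}
Let $A$ be the inductive limit of a sequence of unital C$^*$-algebras $A_i$ with unital connecting maps. Then $\W(A)$ is the inductive limit of the $\W(A_i)$ in $\mathcal C$.
\end{corollary}
\begin{proof}
Order-embeddings in PreCu reflect suprema, and they reflect $\ll$ by \cite[Lemma 3.2]{ABP}. Thus a map $\overline M\to\overline N$ in Cu that takes $M$ into $N$ restricts to a map in PreCu. This applies to the maps induced by $^*$-homomorphisms. Conversely, each map $M\to N$ in PreCu extends uniquely to the completions (\cite[Theorem 3.3]{ABP}).

Let $\psi_i\colon\W(A_i)\to M$ be compatible maps in $\mathcal C$. Since $\Cu(A)$ is the limit of the $\Cu(A_i)$ in Cu (\cite[Theorem 2]{CEI}), their extensions induce a unique map $\psi\colon\Cu(A)\to\overline M$. If $x\in\W_n(A)$, then $\psi(x)\leq n\psi_1(\langle1\rangle)\in M$. As $M$ is hereditary in $\overline M$ (\cite[Proposition 6.5]{ABP}), $\psi$ restricts to a map $\W(A)\to M$. Any map $\W(A)\to M$ compatible with the $\psi_i$ has $\psi$ as its extension, which proves uniqueness.
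\end{proof}

\section{Obstructions from vector bundles}\label{sec:bundles}

All our examples come from the following construction.

\begin{definition}\label{def:Y}
Let $M$ be a closed manifold with a continuous function $\tau\colon M\to[-1,1]$. Put $M_\pm=\{\pm\tau\geq0\}$ and $M_0=\{\tau=0\}$. Define
\[
Y(M)=(M\times\{0\})\cup\bigcup_{j\geq1}(M_+\times\{1/j\})\subseteq M\times[0,1]\,,
\]
and define $g\in C(Y(M))_+$ by $g(y,t)=1-\tau(y)+t$.
\end{definition}

The space $Y(M)$ is compact and metrizable, and it has the same dimension as $M$ by the countable sum theorem.

\begin{lemma}\label{lem:local}
Let $E$, $F$ be bundles over $M$ such that $E$ embeds in $F$ over $\{\tau<1\}$ and also over $M_+$. If $p$, $e$ are projections over $Y(M)$ whose ranges are isomorphic to $E$, $F$ respectively, then $gp\precsim e$.
\end{lemma}
\begin{proof}
Let $\delta>0$. The set $\{g\geq\delta\}$ is the disjoint union of its two closed subsets given by $t<\delta$ and by $t\geq\delta$. The first lies over $\{\tau<1\}$, and the second over $M_+$. Hence $E$ embeds isometrically in $F$ over $\{g\geq\delta\}$. Multiply this embedding by $(g-\delta)_+^{1/2}$ and extend it by zero. This shows that $(g-\delta)_+p\precsim e$, and $\delta$ was arbitrary.
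\end{proof}

We first show that the doubling is needed even for commutative algebras. The argument is a model for the one in the next section.

\begin{proposition}\label{prop:commutative}
For each $n\geq2$ there are a compact metrizable space $X$ of dimension $4n-2$ and $x\leq n\langle1\rangle$ in $\Cu(C(X))$ such that $x\notin\W_{2n-1}(C(X))$.
\end{proposition}
\begin{proof}
Write the points of $M=\CP^{2n-1}$ as $[v:w]$, where $v,w\in\C^n$ and $\|v\|^2+\|w\|^2=1$. Put $\tau=\|w\|^2-\|v\|^2$ and $X=Y(M)$. The tautological line bundle $\lambda$ embeds in $\C^n$ over $\{\tau<1\}$ by means of $v$, and over $M_+$ by means of $w$. If $p$ is the projection onto $\lambda$, then $x=\langle gp\rangle\leq n\langle1\rangle$ by Lemma~\ref{lem:local}.

Suppose that $gp\sim b\in M_m(C(X))_+$. Then $b$ has rank one on $\{g>0\}$, and its range defines a continuous map $\varphi\colon\{g>0\}\to\CP^{m-1}$. On the compact set $M_-\times\{0\}$, both $gp$ and $b$ are Cuntz equivalent to their range projections. Thus, on this set, $\varphi$ pulls the tautological bundle back to $\lambda$.

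On $M_0$ the maps $\varphi(\cdot,1/j)$ converge uniformly to $\varphi(\cdot,0)$, so they are homotopic to it for large $j$. They also extend to $M_+$. By the homotopy extension property of $(M_+,M_0)$, the restriction of $\varphi(\cdot,0)$ to $M_-$ extends to a map $\psi\colon M\to\CP^{m-1}$. Since $M_-$ contains a projective line, $H^2(M)\to H^2(M_-)$ is injective. Hence $c_1(\lambda)$ lies in the image of $\psi^*$. As $c_1(\lambda)^{2n-1}\neq0$, we obtain $m\geq2n$.
\end{proof}

This proof uses that the range of $b$ is a line bundle, and no such information is available in a simple inductive limit. We now give a gluing argument that only needs injective bundle maps and stable classes.

Let $Z$ be a closed connected manifold with a line bundle $\mu$. Let $S=S(Z)$ be the unit sphere bundle of $\C\oplus\mu\oplus\R$, with fibre coordinates $(w_1,w_2,\tau)$. Its fibre is $S^4$, and $S_\pm$ are disc bundles over $Z$. Let $\xi$ be the bundle over $S$ obtained by gluing two copies of $\C\oplus\mu$, over $S_+$ and $S_-$, by means of the unitary
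\[
\begin{pmatrix}w_1&-w_2^*\\ w_2&\overline{w}_1\end{pmatrix}\quad\text{at }(w_1,w_2,0)\in S_0\,.
\]
Put $u=c_2(\xi)$ and $z'=z+c_1(\mu)$.

\begin{lemma}\label{lem:xi}
The bundle $\xi$ is isomorphic to $\C\oplus\mu$ over $\{\tau<1\}$ and over $S_+$. The class $u$ vanishes on $S_\pm$, and
\[
\Hev(S)=\Hev(Z)[u]/(u^2)\,,\qquad\chi(\xi)=zz'+u\,.
\]
\end{lemma}
\begin{proof}
The first assertion holds because $\{\tau<1\}$ deformation retracts onto $S_-$. It follows that $u$ vanishes on both $S_+$ and $S_-$, and therefore $u^2=0$. On each fibre the gluing map is a homeomorphism $S^3\to SU(2)$, so $u$ restricts to a generator of $H^4(S^4)$. By the Leray--Hirsch theorem, $\{1,u\}$ is a basis of $H^*(S)$ over $H^*(Z)$. In particular $H^2(S)=H^2(Z)$, and restriction to $S_-$ gives $c_1(\xi)=c_1(\mu)$.
\end{proof}

\begin{proposition}\label{prop:gluing}
Let $G$ be a bundle over $S$, and let $P_\pm$, $R_\pm$ be nonzero bundles over $S_\pm$. Let $\alpha_\pm\colon G|_{S_\pm}\to P_\pm$ and $\beta_\pm\colon G|_{S_\pm}\to R_\pm$ be bundle maps such that
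\begin{enumerate}[{\rm (i)}]
\item $(\alpha_-,\beta_-)$ is injective at each point of $S_-$,
\item $(\alpha_+,\beta_+)$ is injective at each point of $S_+$, and
\item $(\alpha_+,\beta_-)$ is injective at each point of $S_0$.
\end{enumerate}
Suppose that $\Gamma_0,\Gamma_1,\Pi,\Theta,\Psi\in\Hev(Z)[z]$ satisfy
\[
\chi(G)=\Gamma_0+u\Gamma_1\,,\quad\chi(P_\pm)=\Pi\,,\quad\chi(R_\pm)=\Theta\,,\quad\Pi\Theta=\Gamma_0\Psi\,.
\]
Then $\Gamma_1\Psi^2$ belongs to the ideal $(\Pi,\Theta)$ of $\Hev(Z)[z]$.
\end{proposition}
\begin{proof}
Since $S_\pm$ are disc bundles, we may assume that $P_\pm$ and $R_\pm$ are pulled back from $Z$. They are then defined over all of $S$. Extend $\alpha_+$ and $\beta_-$ arbitrarily to bundle maps over $S$.

We pass to a space over which $P_-$ and $R_+$ have a line in common. Let $\eta\subseteq P_-$ be the tautological line bundle over the projective bundle $\mathbb P(P_-)$, and put $z_0=-c_1(\eta)$. The substitution $z\mapsto z_0$ identifies $\Hev(Z)[z]/(\Pi)$ with $\Hev(\mathbb P(P_-))$. Let $Z'\to\mathbb P(P_-)$ be the sphere bundle of $\eta^*\otimes R_+$, whose Euler class is $\Theta(z_0)$. By the Gysin sequence, the kernel of
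\[
\Hev(Z)[z]\to\Hev(Z')\,,\qquad z\mapsto z_0\,,
\]
is exactly $(\Pi,\Theta)$.

Pull everything back to $S(Z')$. Now $R_+\cong\eta\oplus R'$ for some bundle $R'$. Thus $E=P_-\oplus R'$ contains both a copy of $P_-$ and a copy of $R_+$, and $(z-z_0)\chi(E)=\Pi\Theta$. Define $\gamma\colon G\to E$ as $\tau\alpha_-$ where $\tau\leq0$, and as $\tau\beta_+$ where $\tau\geq0$. This map is continuous, and
\[
(\gamma,\alpha_+,\beta_-)\colon G\to E\oplus P_+\oplus R_-
\]
is injective at every point. Indeed, this follows from (i) if $\tau<0$, from (ii) if $\tau>0$, and from (iii) if $\tau=0$.

Let $T_0+uT_1$ be the polynomial $\chi$ of its cokernel, where $T_0,T_1\in\Hev(Z')[z]$. Then
\[
(z-z_0)(\Gamma_0+u\Gamma_1)(T_0+uT_1)=\Pi^2\Theta^2=\Gamma_0^2\Psi^2\,.
\]
Compare the coefficients of $1$ and $u$. Since $\Gamma_0$ and $z-z_0$ are monic, we obtain
\[
(z-z_0)T_0=\Gamma_0\Psi^2\quad\text{and}\quad\Gamma_1T_0+\Gamma_0T_1=0\,.
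\]
Multiplying the second equation by $z-z_0$, using the first, and cancelling $\Gamma_0$, we get $\Gamma_1\Psi^2=-(z-z_0)T_1$ in $\Hev(Z')[z]$. Hence $\Gamma_1\Psi^2$ vanishes at $z=z_0$, so it belongs to $(\Pi,\Theta)$.
\end{proof}

\section{Simple inductive limits}\label{sec:limits}

In this section we show that Theorem~\ref{thm:upper} is optimal for all values of the parameters, even among simple algebras. The connecting maps below are of the type introduced in \cite{Vil}. At each stage we add a new piece of spectrum, which takes care of one pair $(n,k)$.

Fix $r\in\{2,3,\dots,\infty\}$. Enumerate all pairs of positive integers as $(n_l,k_l)_{l\geq1}$, in such a way that $n_l,k_l\leq l$. Put
\[
N_l=2^{l+1},\quad r_l=\min\{l,r-1\},\quad s_l=\min\{n_l,r-1\},\quad d_l=N_l(s_l-1)\,.
\]
Notice that $4k_l\leq N_l$ and $1\leq s_l\leq r_l\leq r_{l+1}$. Let
\[
Z_l=\CP^{d_l}\times\CP^{2k_l-2}\,,
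\]
and let $\lambda$ and $\mu$ be the tautological bundles of the first and second factors. Form $S(Z_l)$ using $\mu$, and put $C_l=Y(S(Z_l))$. Both spaces have dimension $2(d_l+2k_l)\leq2N_ls_l$. Define
\[
X_1=C_1\,,\qquad X_{l+1}=(X_l\times\CP^{N_lr_l})\sqcup C_{l+1}\,.
\]

Let $\pi_l\colon X_{l+1}\to X_l$ be the coordinate projection on the first piece and a constant map on $C_{l+1}$. Let $\zeta_l$ be the line bundle over $X_{l+1}$ which is the tautological bundle of $\CP^{N_lr_l}$ on the first piece and is trivial on $C_{l+1}$. Since the $\pi_l$ are surjective and the $X_l$ are second countable, we can choose points $x_l\in X_l$ so that, for each $l$, the images of $x_l,x_{l+1},\dots$ are dense in $X_l$.

Let $U_1$ be the trivial bundle of rank $4$ over $X_1$, and put
\[
U_{l+1}=\pi_l^*U_l\oplus\big((U_l)_{x_l}\otimes\zeta_l\big)\,.
\]
Thus $U_l$ has rank $N_l$ and is trivial over $C_l$. Let $A_l$ be the C$^*$-algebra of endomorphisms of $U_l$. Define unital embeddings
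\[
A_l\to A_{l+1}\,,\qquad a\mapsto\pi_l^*a\oplus(a(x_l)\otimes1_{\zeta_l})\,,
\]
and let $A$ be the inductive limit. We regard each $A_l$ as a subalgebra of $A$. Projections in matrices over $A_l$ correspond to subbundles of multiples of $U_l$, and Murray--von Neumann equivalence corresponds to isomorphism.

\begin{lemma}\label{lem:simple}
The algebra $A$ is a simple, separable, unital AH algebra with a unique tracial state, and $\sr(A)\leq r$.
\end{lemma}
\begin{proof}
Let $0\neq a\in A_l$. By the choice of the points, there is $L\geq l$ such that the image of $a$ in $A_L$ is nonzero at $x_L$. Its image in $A_{L+1}$ then vanishes nowhere, and so it is full. Hence $A$ is simple.

Each $A_l$ has tracial states, and therefore so does $A$. For a self-adjoint $a\in A_l$, let $\hat a(x)$ be the normalized trace of $a(x)$. Every tracial state takes at $a$ a value between $\min\hat a$ and $\max\hat a$. The connecting map replaces $\hat a$ by $\frac12(\hat a\circ\pi_l+\hat a(x_l))$, which halves the length of this interval. Thus the tracial state is unique.

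By induction, $\dim X_l\leq2N_lr_l$. Nistor's formula (\cite[Theorem 7]{Nis}) gives
\[
\sr(A_l)=\left\lceil\frac{\lfloor\dim X_l/2\rfloor}{N_l}\right\rceil+1\leq r_l+1\leq r\,,
\]
and $\sr(A)\leq\liminf_l\sr(A_l)$ by \cite[Theorem 5.1]{Rie}.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n,k\geq1$ and $s=\min\{n,r-1\}$. There is $x\leq n\langle1\rangle$ in $\Cu(A)$ such that $kx\notin\W_{kn+s-1}(A)$.
\end{proposition}
\begin{proof}
Fix $l$ with $(n_l,k_l)=(n,k)$, so that $s=s_l$. Put $d=d_l$ and $m'=kn+s-1$.

The bundle $\xi\otimes\lambda$ over $S(Z_l)$ embeds in the trivial bundle of rank $d+2k+2\leq d+N_l\leq nN_l$. Hence there is a projection $e_0\in M_n(A_l)$ whose range is $\xi\otimes\lambda$ over $C_l$ and zero elsewhere. Let $p_0$ be a projection in a matrix algebra over $A_l$ whose range is $\lambda$ over $C_l$ and zero elsewhere. With $g\in C(C_l)$ as in Definition~\ref{def:Y}, put
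\[
x=\langle(1_n-e_0)\oplus gp_0\rangle\,.
\]
Lemmas~\ref{lem:local} and~\ref{lem:xi} give $gp_0\precsim e_0$, whence $x\leq n\langle1\rangle$. Writing $q=(1_n-e_0)^{(k)}$ and $p=p_0^{(k)}$, we have $kx=\langle q\oplus gp\rangle$. Here and below, products such as $gp$ are formed over $A_l$ and then mapped to later stages.

Assume that $q\oplus gp\sim b$ for some $b\in M_{m'}(A)_+$. We will approximate $b$ twice, and apply Proposition~\ref{prop:gluing} to the two approximations.

For $L\geq l$, put $Z^L=Z_l\times\prod_{i=l}^{L-1}\CP^{N_ir_i}$. Then
\[
Y^L=Y(S(Z^L))=C_l\times\prod_{i=l}^{L-1}\CP^{N_ir_i}
\]
is a clopen subset of $X_L$. Let $\rho_i$ be the rank at $x_i$ of $p_0$, regarded over $A_i$. Each connecting map at most doubles the maximal rank, so $\rho_i\leq2^{i-l}$ and
\begin{equation}\label{eq:rho}
4k\rho_i\leq2^{i-l}N_l=N_i\,.
\end{equation}
The rank of $e_0$ is everywhere twice that of $p_0$. Therefore, at stage $L$, the ranges of $1$, $p_0$ and $e_0$ over $Y^L$ are respectively
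\begin{equation}\label{eq:ranges}
\C^{N_l}\oplus\bigoplus_{i=l}^{L-1}\zeta_i^{\oplus N_i}\,,\qquad
\lambda\oplus\bigoplus_{i=l}^{L-1}\zeta_i^{\oplus\rho_i}\,,\qquad
(\xi\otimes\lambda)\oplus\bigoplus_{i=l}^{L-1}\zeta_i^{\oplus2\rho_i}\,.
\end{equation}

In particular, the restriction of $U_L$ to $Y^L$ is pulled back from $Z^L$, so its fibres at $(y,1/j)$ and $(y,0)$ are identified. Call $a\in M_{m'}(A_L)$ \emph{tame} if there is $J$ such that
\[
a(y,1/j)=a(y,0)\quad\text{for all }y\in S(Z^L)_+\text{ and all }j\geq J\,.
\]
For fixed $L$ and $J$ these elements form a unital C$^*$-subalgebra. The connecting maps preserve tameness, with the same $J$. By uniform continuity, the tame elements are dense in each $M_{m'}(A_L)$, and hence in $M_{m'}(A)$.

\claim{1}{There are a tame projection $q'$, equivalent to $q$ at some finite stage, and a positive element $c\in fM_{m'}(A)f$, where $f=1_{m'}-q'$, such that $q'+c\sim q\oplus gp$.}

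As $q\precsim b$, there is a projection $q'\in\Her(b)$ equivalent to $q$. It is close to a tame projection, so after conjugating $b$ by a unitary we may assume that $q'$ is tame. Equivalent projections in an inductive limit are equivalent at a finite stage. Put $c=fbf=b-q'b-bq'+q'bq'$. Then $q'+c\in\Her(b)$, so $q'+c\precsim b$. Conversely, $b\leq2(q'bq'+fbf)\precsim q'+c$. This proves the claim.

From now on we only consider stages at which $q'$ is defined and equivalent to $q$. At such a stage,
\begin{equation}\label{eq:f}
[f]=(s-1)[1]+k[e_0]\quad\text{in }\mathrm K_0(A_L)\,.
\end{equation}

\claim{2}{Let $0<\delta<1$. For every sufficiently small $\ep>0$ there is a tame positive element $c'=fc'f$ with $\|c-c'\|<\ep$ such that, over $A_L$ for all large $L$,}
\begin{align}
q\oplus(g-\delta)_+p&\precsim q'+(c'-5\ep)_+\,,\label{eq:below}\\
q'+(c'-2\ep)_+&\precsim q\oplus p\,.\label{eq:above}
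\end{align}

By Claim 1 and Lemma~\ref{lem:standard}(ii), we have $q\oplus(g-\delta/2)_+p\precsim q'+(c-6\ep)_+$ for all small $\ep<1/6$. Choose a tame positive $c'=fc'f$ with $\|c-c'\|<\ep$. Lemma~\ref{lem:standard}(i) gives $(c-6\ep)_+\precsim(c'-5\ep)_+$ and $(c'-\ep)_+\precsim c$. Thus, over $A$,
\[
q\oplus(g-\delta/2)_+p\precsim q'+(c'-5\ep)_+\quad\text{and}\quad q'+(c'-\ep)_+\precsim q\oplus p\,.
\]
Now apply Lemma~\ref{lem:standard}(iii), cutting down the left hand sides by $\delta/2$ and $\ep$ respectively.

\claim{3}{Suppose that \eqref{eq:below} and \eqref{eq:above} hold over $A_L$, and let $K\subseteq Y^L$ be a compact set on which $g>\delta$. Then there are bundles $P$, $R$ over $K$ with}
\[
[P]=[p]\quad\text{\emph{and}}\quad[R]=[f]-k[\lambda]\quad\text{\emph{in} }\mathrm K^0(K)\,,
\]
\emph{and bundle maps $\alpha$, $\beta$ from the range of $f|_K$ to $P$, $R$ respectively, such that}
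\[
\alpha^*\alpha=(c'-3\ep)_+\quad\text{\emph{and}}\quad\beta^*\beta=(5\ep f-c')_+\,.
\]

By \eqref{eq:above} and Lemma~\ref{lem:standard}(ii), there is $w$ with $w^*w=(1-\ep)q'+(c'-3\ep)_+$ and $ww^*\in\Her(q\oplus p)$. Then $v=(1-\ep)^{-1/2}wq'$ satisfies $v^*v=q'$ and $vv^*\leq q\oplus p$. Let $P$ be the range of $(q\oplus p)-vv^*$, and put $\alpha=wf$. Since $v^*\alpha=0$, the map $\alpha$ takes values in $P$. The stated properties of $P$ and $\alpha$ follow.

Over $K$, the element $q\oplus(g-\delta)_+p$ dominates a positive multiple of a projection of class $[q]+k[\lambda]$, where $\lambda$ is the first summand of the range of $p_0$ in \eqref{eq:ranges}. By \eqref{eq:below}, this projection is equivalent to a projection $e'$ in the hereditary subalgebra generated by $(q'+(c'-5\ep)_+)|_K$. Let $R$ be the range of $1_{m'}-e'$, and put $\beta=(5\ep f-c')_+^{1/2}$. As $\beta$ is orthogonal to $q'+(c'-5\ep)_+$, we have $e'\beta=0$. Hence $\beta$ takes values in $R$, and $[R]=[1_{m'}]-[q]-k[\lambda]=[f]-k[\lambda]$.

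\claim{4}{For some $L$, let $S=S(Z^L)$ and let $G$ be the range of $f$ over $S\times\{0\}$. Then there are bundles $P_\pm$, $R_\pm$ over $S_\pm$, with the classes given in Claim 3, and maps $\alpha_\pm$, $\beta_\pm$ that satisfy conditions {\rm (i)--(iii)} of Proposition~\ref{prop:gluing}.}

Apply Claim 2 with $\delta=1/2$ to obtain $\ep_-$ and $c_-$. By tameness, there is $j$ such that
\begin{equation}\label{eq:tame}
f(y,1/j)=f(y,0)\quad\text{and}\quad c_-(y,1/j)=c_-(y,0)
\end{equation}
for all large $L$ and all $y\in S(Z^L)_+$. Apply Claim 2 again, with $\delta=1/(2j)$, to obtain $\ep_+<\ep_-$ and $c_+$. Fix $L$ large enough for both applications.

We have $g\geq1$ on $S_-\times\{0\}$ and $g\geq1/j$ on $S_+\times\{1/j\}$. Apply Claim 3 to $c_-$ on the first set and to $c_+$ on the second. Identify these sets with $S_-$ and $S_+$. By \eqref{eq:tame}, the resulting maps $\alpha_\pm$, $\beta_\pm$ are defined on $G|_{S_\pm}$. Over $S_\pm$ we have
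\[
\alpha_\pm^*\alpha_\pm+\beta_\pm^*\beta_\pm\geq(c_\pm-3\ep_\pm f)+(5\ep_\pm f-c_\pm)=2\ep_\pm f\,,
\]
which gives (i) and (ii). For $y\in S_0$, \eqref{eq:tame} allows us to evaluate both $c_+$ and $c_-$ at $(y,1/j)$. Since $\|c_+-c_-\|<\ep_++\ep_-$, at such a point we get
\[
\alpha_+^*\alpha_++\beta_-^*\beta_-\geq(c_+-3\ep_+f)+(5\ep_-f-c_-)\geq4(\ep_--\ep_+)f\,.
\]
This gives (iii).

\claim{5}{The data in Claim 4 contradict Proposition~\ref{prop:gluing}.}

Tensor all the bundles and maps with $\lambda^*$, keeping the same notation. Put $h=c_1(\lambda^*)$ and $h_i=c_1(\zeta_i)$, and let
\[
\Lambda=\mathbb Z[h,h_l,\dots,h_{L-1}]\big/\big(h^{d+1},\ h_i^{N_ir_i+1}\ (l\leq i<L)\big)\,.
\]
Recall that $z'=z+c_1(\mu)$, so that
\[
\Hev(Z^L)[z]=\Lambda[z,z']\big/\big((z'-z)^{2k-1}\big)\,.
\]
Define elements of $\Lambda[z]$ by
\[
\Phi=(z+h)^d\prod_{i=l}^{L-1}(z+h+h_i)^{(s-1)N_i+2k\rho_i}\,,\qquad
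\Psi=\prod_{i=l}^{L-1}(z+h+h_i)^{k\rho_i}\,.
\]
From \eqref{eq:ranges}, \eqref{eq:f} and Lemma~\ref{lem:xi}, we obtain
\begin{gather*}
\chi(G)=(zz'+u)^k\Phi=(zz')^k\Phi+u\,k(zz')^{k-1}\Phi\,,\\
\chi(P_\pm)=z^k\Psi\,,\qquad\chi(R_\pm)=z'^k\Phi\,.
\end{gather*}
The hypotheses of Proposition~\ref{prop:gluing} are therefore satisfied. It follows that $k(zz')^{k-1}\Phi\Psi^2$ belongs to the ideal $(z^k\Psi,z'^k\Phi)$, and hence to $(z^k,z'^k)$.

Each monomial of $(z'-z)^{2k-1}$ is divisible by $z^k$ or by $z'^k$. Hence the quotient of $\Hev(Z^L)[z]$ by $(z^k,z'^k)$ is $\Lambda[z,z']/(z^k,z'^k)$. This is a free $\Lambda$-module, and $(zz')^{k-1}$ belongs to its monomial basis. The image of our element is $k\Phi(0)\Psi(0)^2(zz')^{k-1}$, so $k\Phi(0)\Psi(0)^2=0$ in $\Lambda$.

However, since $h^{d+1}=0$,
\[
\Phi(0)\Psi(0)^2=h^d\prod_{i=l}^{L-1}h_i^{(s-1)N_i+4k\rho_i}\,.
\]
By \eqref{eq:rho}, the exponent of $h_i$ is at most $sN_i\leq r_iN_i$. This monomial is thus part of a basis of the free abelian group $\Lambda$, a contradiction. Therefore $b$ does not exist.
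\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:sharp}
For every $r\in\{1,2,\dots,\infty\}$ there is a simple, separable, unital AH algebra $A$, with a unique tracial state and with $\sr(A)=r$, such that for all $n,k\geq1$
\[
\min\{m\mid kx\in\W_m(A)\text{ for all }x\leq n\langle1\rangle\text{ in }\Cu(A)\}=kn+\min\{n,r-1\}\,.
\]
\end{theorem}
\begin{proof}
For $r=1$ take a UHF algebra. Its trace shows that $kn\langle1\rangle\notin\W_{kn-1}(A)$, and Theorem~\ref{thm:upper} gives the other inequality.

For $r\geq2$ take the algebra constructed above. The equality follows from Theorem~\ref{thm:upper}, Lemma~\ref{lem:simple} and Proposition~\ref{prop:lower}. It remains to see that $\sr(A)\geq r$. Otherwise $n=\sr(A)$ is an integer with $n\leq r-1$. Then Theorem~\ref{thm:upper} places every $x\leq n\langle1\rangle$ in $\W_{2n-1}(A)$, which contradicts Proposition~\ref{prop:lower} for $k=1$.
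\end{proof}

\begin{remark}
{\rm By Lemma~\ref{lem:standard}(ii), every $x\leq n\langle1\rangle$ is the supremum of an increasing sequence in $\W_n(A)$. Hence the bound in Corollary~\ref{cor:completion}(ii) is also attained, for every $n$ and every value of the stable rank. For instance, there is a simple unital AH algebra $A$ of stable rank two with an increasing sequence of classes of elements of $A_+$ whose supremum is not the class of any element of $A_+$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABP} R. Antoine, J. Bosa and F. Perera, \emph{Completions of monoids with applications to the Cuntz semigroup}, arXiv:1003.2874. (We follow the numbering of the arXiv version.)

\bibitem{ABPP} R. Antoine, J. Bosa, F. Perera and H. Petzka, \emph{Geometric structure of dimension functions of certain continuous fields}, J. Funct. Anal. \textbf{266} (2014), 2403--2423.

\bibitem{APT} R. Antoine, F. Perera and H. Thiel, \emph{Tensor products and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1199.

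\bibitem{BRTTW} B. Blackadar, L. Robert, A. P. Tikuisis, A. S. Toms and W. Winter, \emph{An algebraic approach to the radius of comparison}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3657--3674; arXiv:1008.4024.

\bibitem{CES} A. Ciuperca, G. A. Elliott and L. Santiago, \emph{On inductive limits of type-I C$^*$-algebras with one-dimensional spectrum}, Int. Math. Res. Not. (2011), 2577--2615.

\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C$^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{Hus} D. Husemoller, \emph{Fibre bundles}, third edition, Graduate Texts in Mathematics 20, Springer, 1994.

\bibitem{LZ} Z. Liu and T. Zhang, \emph{The space of dimension functions on a C$^*$-algebra}, preprint (2026), arXiv:2611.12518.

\bibitem{Ma} Y. Ma, \emph{The approximation property without the bounded approximation property in a separable Banach space and its dual}, preprint (2026), arXiv:2611.07930.

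\bibitem{Nis} V. Nistor, \emph{Stable rank for a certain class of type I C$^*$-algebras}, J. Operator Theory \textbf{17} (1987), 365--373.

\bibitem{Rie} M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C$^*$-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{RT} L. Robert and A. Tikuisis, \emph{Hilbert C$^*$-modules over a commutative C$^*$-algebra}, Proc. London Math. Soc. (3) \textbf{102} (2011), 229--256.

\bibitem{Ror} M. R\o rdam, \emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{Vil} J. Villadsen, \emph{On the stable rank of simple C$^*$-algebras}, J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\end{thebibliography}

\end{document}
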